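\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Bin}{\operatorname{Bin}}

\title{On Feige's inequality for bounded random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in the sharp form of Feige's inequality, the number of summands can be replaced by a bound on their size. If \(S\) is a sum of any number of independent random variables with values in \([0,b]\) and expectations at most one, then
\(\Pp(S<\E S+\delta)\ge\min\bigl(\frac{\delta}{1+\delta},(1-\frac1b)^{b-\delta}\bigr)\)
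for \(0<\delta\le1\) and \(b\ge1+\delta\). The optimal inequality for \(n\) unbounded summands follows by truncation at \(b=n+\delta\). For \(b\ge2\), we also find the least \(\delta\) that guarantees probability \(\frac12\). Finally, for summands in \([0,1]\) and every integer \(t\ge\E S+1\), we prove that \(\Pp(S\ge t)\) is at most the corresponding binomial tail. This removes the factor \(e\) from an inequality of Bentkus in that range.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, \(X_1,\ldots,X_n\) are independent nonnegative random variables and \(S\) is their sum. Feige \cite{Feige} showed that if \(\E X_i\le1\) for all \(i\), then
\[
\Pp(S<\E S+\delta)\ge\min\left(\frac{\delta}{1+\delta},\frac1{13}\right)
\]
for all \(\delta>0\), and he conjectured that the correct constant is \(\frac1e\).

Nie and Wei \cite{NW} settled the case \(\delta=1\) by deriving the lower bound \(\delta\bigl(\frac{n}{n+\delta}\bigr)^n\), for \(0<\delta\le1\), from a theorem of Vlassis and Thomas \cite{VT}. Fu, Han, Wang, Yan, Zhang, and Zhou \cite{Fu} obtained the same bound, together with the optimal one for \(\delta\ge1\). Ling \cite{Ling} then proved the more general conjecture of Samuels \cite{Samuels}; see also \cite{MS}. For equal expectations, Ling's result is the following optimal form of the theorem of Nie and Wei.

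\begin{theorem}[Ling \cite{Ling}]\label{thm:ling}
If \(\E X_i=1\) for all \(i\), then for every \(\delta>0\),
\[
\Pp(S<n+\delta)\ge\min_{1\le k\le n}\left(1-\frac1{k+\delta}\right)^k .
\]
\end{theorem}

Han and Nie \cite{HN} refined this bound in terms of \(\E(S\mid S<n+\delta)\). Neither bound benefits from the summands being small: for identically distributed, bounded, nonconstant summands, both have limit at most \(\frac1e\) as \(n\to\infty\).

Our main theorem shows that, for \(0<\delta\le1\), the constant is governed by the size of the summands, whatever their number.

\begin{theorem}\label{thm:main}
Let \(b\ge1\) and \(0<\delta\le1\). If \(0\le X_i\le b\) and \(\E X_i\le1\) for all \(i\), then
\[
\Pp(S<\E S+\delta)\ge\varphi(b,\delta):=
\begin{cases}
\min\left(\dfrac{\delta}{1+\delta},\left(1-\dfrac1b\right)^{b-\delta}\right),& b\ge1+\delta,\\[3mm]
\min\left(\dfrac12,\,1-b^{-\delta/(b-1)}\right),&1\le b\le1+\delta,
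\end{cases}
\]
where \(b^{-\delta/(b-1)}\) is read as \(e^{-\delta}\) when \(b=1\).
\end{theorem}

This contains Theorem~\ref{thm:ling} for \(0<\delta\le1\), and hence the theorem of Nie and Wei and Feige's conjecture. Indeed, replacing each \(X_i\) by \(\min(X_i,n+\delta)\) preserves the event \(\{S<n+\delta\}\) and does not increase the expectations, so we may take \(b=n+\delta\). When \(\delta=1\) and \(b=2,3,4\), the constant \(\frac1e\) improves to \(\frac12,\frac49,\frac{27}{64}\), for every \(n\).

Among bounds independent of \(n\), the constant \(\varphi(b,\delta)\) is optimal whenever \(b=k+\delta\) or \(b=1+\delta/k\) for a positive integer \(k\). In these cases, the second term of the minimum is attained by \(k\) variables with values in \(\{0,b\}\) and expectation one. For all \(b\), the term \(\frac{\delta}{1+\delta}\) in the first line is attained by one variable with values in \(\{0,1+\delta\}\), and the term \(\frac12\) is forced by the central limit theorem. The constant is also optimal for \(b=1\), as one sees from \(k\) Bernoulli variables with expectation \(1-\delta/k\), where \(k\to\infty\). Applied to \(X_i\) and to \(1-X_i\), the case \(b=1\) shows that a sum of independent \([0,1]\)-valued variables has a median within \(\log 2\) of its mean. For binomial laws this is due to Hamza \cite{Hamza}.

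The same method locates the deviation at which the constant reaches \(\frac12\).

\begin{theorem}\label{thm:median}
Let \(b\ge2\) and \(\delta\ge\frac{b+1}3\). If \(0\le X_i\le b\) and \(\E X_i\le1\) for all \(i\), then
\[
\Pp(S<\E S+\delta)\ge\frac12 .
\]
For every \(b\ge 2\), the threshold \(\frac{b+1}{3}\) cannot be lowered.
\end{theorem}

For larger deviations the number of summands matters again, and it is convenient to scale so that \(b=1\). For real numbers \(\nu\ge t>0\) and \(0\le m\le t\), put
\[
Q_\nu(m)=Q_{\nu,t}(m)=\frac{\int_0^{m/\nu}y^{t-1}(1-y)^{\nu-t}\,dy}{\int_0^1y^{t-1}(1-y)^{\nu-t}\,dy}.
\]
When \(\nu\) and \(t\) are integers, this equals \(\Pp(\Bin(\nu,m/\nu)\ge t)\).

\begin{theorem}\label{thm:binomial}
Suppose that \(0\le X_i\le1\) for all \(i\), and let \(m=\E S\). For every real \(t\in(m,n]\),
\[
\Pp(S\ge t)\le\max_{\nu\in[t,n]}Q_{\nu,t}(m).
\]
If \(t\ge m+1\), the maximum is attained at \(\nu=n\). In particular,
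\begin{equation}\label{eq:binomial}
\Pp(S\ge t)\le\Pp\bigl(\Bin(n,m/n)\ge t\bigr)\qquad\text{for every integer }t\ge m+1.
\end{equation}
\end{theorem}

Equality holds in \eqref{eq:binomial} for identically distributed Bernoulli variables, so \eqref{eq:binomial} is the exact form of the Chernoff--Hoeffding bound \cite{H63} at these thresholds. Hoeffding \cite{H56} proved \eqref{eq:binomial} for \(\{0,1\}\)-valued summands. For general summands, Bentkus \cite{Bentkus} proved it with an extra factor \(e\), and Dance \cite{Dance} found the optimal bound for \(t=n-1\).

Section~\ref{sec:2} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:median}. They use neither the main theorem of \cite{VT} nor the recursive arguments of \cite{Ling,HN}. In Section~\ref{sec:3}, we prove Theorem~\ref{thm:binomial} and describe what remains open.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:median}}\label{sec:2}

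Every law on \([0,b]\) is a mixture of laws that have the same mean and are supported on at most two points of \([0,b]\); see, for example, \cite[Section~4]{VT}. By conditioning on the mixing parameters, it suffices to prove all our inequalities when each \(X_i\) takes at most two values.

For \(c,d>0\), a random variable has \emph{type} \((c,d)\) if it equals \(d\) with probability \(\frac{c}{c+d}\) and \(-c\) otherwise. If \(X_i\) takes exactly two values in \([0,b]\) and \(\E X_i\le1\), then \(X_i-\E X_i\) has a type satisfying
\begin{equation}\label{eq:type}
c\le1,\qquad c+d\le b.
\end{equation}
Constant summands may be discarded in this section.

We deform each law upward and downward at the same time, while controlling the likelihood ratio of the two deformations. The following definition is a one-sided version of the conjugate pairs of laws used by Wald \cite{Wald}.

\begin{definition}[Balanced type]
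Let \(\delta>0\) and \(0<\alpha<1\). A type \((c,d)\) is \emph{\((\delta,\alpha)\)-balanced} if there are continuous, piecewise \(C^1\) functions \(u,v\colon[0,\infty)\to[0,1]\) of a variable \(\tau\) such that \(u(0)=v(0)=\frac c{c+d}\), the function \(u\) is nonincreasing with limit \(0\), and
\begin{gather}
v\ge e^{\tau d}u,\qquad 1-v\ge e^{-\tau c}(1-u),\label{eq:ratio}\\
(1-\alpha)e^{\tau(\delta-d)}v'+\alpha u'\ge0.\label{eq:speed}
\end{gather}
\end{definition}

Condition \eqref{eq:speed} forces \(v'\ge0\), so a balanced type remains balanced when \(\delta\) increases. The next lemma allows us to treat the summands one at a time.

\begin{lemma}\label{lem:reduction}
If \(Z_1,\ldots,Z_n\) are independent and have \((\delta,\alpha)\)-balanced types, then
\[
\Pp\left(\sum_{i=1}^nZ_i<\delta\right)\ge\alpha .
\]
\end{lemma}

\begin{proof}
Let \(Z_i\) have type \((c_i,d_i)\), with functions \(u_i,v_i\), and write \(\mathbf u=(u_i)\) and \(\mathbf v=(v_i)\). For \(\theta\in[0,1]^n\), let \(P(\theta)\) be the probability that the sum is at least \(\delta\) when the \(i\)-th summand equals \(d_i\) with probability \(\theta_i\) and \(-c_i\) otherwise. The function \(P\) is affine in each coordinate. Thus, as in Russo's formula \cite{Russo}, \(\partial_jP(\theta)\) is the probability under \(\theta\) of the set of outcomes \((z_i)_{i\ne j}\) with
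\[
\delta-d_j\le\sum_{i\ne j}z_i<\delta+c_j .
\]
By \eqref{eq:ratio}, the probability of such an outcome under \(\mathbf v\) is at least \(\exp(\tau\sum_{i\ne j}z_i)\) times its probability under \(\mathbf u\). Hence
\[
\partial_jP(\mathbf v)\ge e^{\tau(\delta-d_j)}\,\partial_jP(\mathbf u)\ge0 .
\]
Set \(H(\tau)=(1-\alpha)P(\mathbf v(\tau))+\alpha P(\mathbf u(\tau))\). Since \(v_j'\ge0\), condition \eqref{eq:speed} gives
\[
H'\ge\sum_{j=1}^n\partial_jP(\mathbf u)\left((1-\alpha)e^{\tau(\delta-d_j)}v_j'+\alpha u_j'\right)\ge0 .
\]
As \(\tau\to\infty\), we have \(P(\mathbf u)\to P(0,\ldots,0)=0\). Therefore
\[
\Pp\left(\sum_{i=1}^nZ_i\ge\delta\right)=H(0)\le\lim_{\tau\to\infty}H(\tau)\le1-\alpha.\qedhere
\]
\end{proof}

To verify that a type is balanced, we use the means introduced by Stolarsky \cite{Stolarsky}.

\begin{definition}[Function \(M_{r,s}\)]
For \(r>s>0\) and \(0\le x<1\), let
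\[
M_{r,s}(x)=\left(\frac{s(1-x^r)}{r(1-x^s)}\right)^{1/(r-s)}.
\]
\end{definition}

This function extends smoothly to \(x=1\), with value \(1\) and derivative \(\frac12\). For \(\beta>0\), we have
\begin{equation}\label{eq:scaling}
M_{r,s}(x)^\beta=M_{r/\beta,\,s/\beta}(x^\beta).
\end{equation}
Moreover, \(\log M_{r,s}(x)\) is the slope between \(s\) and \(r\) of the convex function \(a\mapsto\log\int_x^1y^{a-1}\,dy\). Hence \(M_{r,s}(x)\) is nondecreasing in both \(r\) and \(s\).

\begin{lemma}\label{lem:criteria}
Let \(r=c+d\). Each of the following conditions implies that \((c,d)\) is \((\delta,\alpha)\)-balanced:
\begin{enumerate}
\item[(A)] \(r>\delta\), and \(M_{r,d}(x)^{r-\delta}\ge\alpha+(1-\alpha)x^{r-\delta}\) for all \(x\in[0,1]\);
\item[(B)] \(M_{r,c}(x)^{\delta}\le1-\alpha+\alpha x^{\delta}\) for all \(x\in[0,1]\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(x=e^{-\tau}\), and let primes denote derivatives in \(\tau\).

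Assume (A). Put \(\beta=r-\delta\) and \(K=\alpha+(1-\alpha)x^\beta\), and define
\[
1-u=\frac dr\,K^{-c/\beta},\qquad 1-v=x^c(1-u).
\]
Then \(u(0)=v(0)=c/r\), and
\[
u'=-\frac{c(1-u)(1-\alpha)x^\beta}{K},\qquad v'=\frac{c(1-u)\alpha x^c}{K}.
\]
So \eqref{eq:speed} and the second inequality in \eqref{eq:ratio} hold with equality. Raising (A) to the power \(c/\beta\) gives \((1-u)(1-x^r)\ge1-x^d\). This is equivalent to \(x^dv\ge u\), the first inequality in \eqref{eq:ratio}.

At \(x=0\), condition (A) reads \((d/r)^{\beta/c}\ge\alpha\), so \(u\) decreases to a nonpositive limit. If \(u\) reaches \(0\) at a finite time, we keep both \(u\) and \(v\) constant from that time on. This preserves \eqref{eq:ratio} and \eqref{eq:speed}, and both functions then take values in \([0,1]\).

Assume (B). Put \(K=1-\alpha+\alpha x^\delta\), and define
\[
v=\frac cr\,K^{-d/\delta},\qquad u=x^dv .
\]
Again \(u(0)=v(0)=c/r\), and
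\[
u'=-\frac{(1-\alpha)d}{K}\,u,\qquad v'=\frac{\alpha x^\delta d}{K}\,v .
\]
So \eqref{eq:speed} and the first inequality in \eqref{eq:ratio} hold with equality. Raising (B) to the power \(d/\delta\) gives \(v(1-x^r)\le1-x^c\), which is equivalent to the second inequality in \eqref{eq:ratio}. It also shows that \(v\le1\), and hence that \(u\) decreases to \(0\).
\end{proof}

By \eqref{eq:scaling}, both conditions compare a Stolarsky mean with an affine function. We therefore need the sign of its second derivative. The convex case below corresponds to the Minkowski inequality of Losonczi and P\'ales \cite{LP}; we prove all the cases that we use.

\begin{lemma}\label{lem:shape}
Let \(r>s>0\).
\begin{enumerate}
\item[(i)] If \(s\le1\le r\le s+1\), then \(M_{r,s}\) is concave on \([0,1]\).
\item[(ii)] If \(s\ge1\), then \(M_{r,s}\) is convex on \([0,x_0]\) and concave on \([x_0,1]\) for some \(x_0\in[0,1]\).
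\item[(iii)] If \(s\ge1\) and \(r+s\ge3\), then \(M_{r,s}\) is convex on \([0,1]\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(h=r-s\) and \(x=e^{-2y}\) with \(y>0\). Then \(M_{r,s}(x)=e^{g(y)-y}\), where
\[
g(y)=\frac1h\log\frac{s\sinh ry}{r\sinh sy},
\]
and so \(4x^2M_{r,s}''(x)=M_{r,s}(x)\,(g''+g'^2-1)\). With \(A=r/\sinh ry\) and \(B=s/\sinh sy\), we have
\[
hg''=B^2-A^2,\qquad (hg')^2=(r\coth ry-s\coth sy)^2=h^2+A^2+B^2-2AB\cosh hy .
\]
Thus \(M_{r,s}''(x)\) has the sign of \((1-h)A^2+(1+h)B^2-2AB\cosh hy\). Multiply this by \(\sinh^2(ry)\sinh^2(sy)/(rsh)\), and use the identity
\[
2\sinh ry\,\sinh sy\,\cosh hy=\sinh^2ry+\sinh^2sy-\sinh^2hy .
\]
We find that \(M_{r,s}''(x)\) has the sign of
\[
T(y)=(s-1)\frac{\sinh^2ry}r-(r-1)\frac{\sinh^2sy}s+\frac{\sinh^2hy}h
=\sum_{k\text{ odd}}\frac{2^ka_k}{(k+1)!}\,y^{k+1},
\]
where
\[
a_k=(s-1)r^k-(r-1)s^k+h^k,\qquad a_1=0,\qquad a_3=rsh(r+s-3).
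\]

In case (i), the weights \((1-s)/h\) at \(r\) and \((r-1)/h\) at \(s\) form a probability measure with mean one. By Jensen's inequality, \((1-s)r^k+(r-1)s^k\ge h\ge h^k\). Hence \(a_k\le0\) for all \(k\ge 1\).

If \(s\ge1\), then \(a_k/s^k\) is a convex function of the real variable \(k\) and vanishes at \(k=1\). So once one of \(a_3,a_5,\ldots\) is nonnegative, all later ones are nonnegative. This proves (iii). It also shows that either \(T<0\) everywhere, or \(T(y)/y^{k}\) is nondecreasing, where \(k\ge3\) is the first odd index with \(a_k\ge0\). Since \(x\) decreases with \(y\), this proves (ii).
\end{proof}

These lemmas combine to give the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case \(b=1\) follows by letting \(b\downarrow1\), so assume \(b>1\). Set \(\alpha=\varphi(b,\delta)\in(0,\frac12]\). By Lemma~\ref{lem:reduction}, it suffices to show that every type \((c,d)\) satisfying \eqref{eq:type} is \((\delta,\alpha)\)-balanced. Let \(r=c+d\).

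Suppose first that \(r\ge1+\delta\). Put \(\beta=r-\delta\ge1\) and \(\alpha_r=(1-1/r)^{r-\delta}\). By Lemma~\ref{lem:shape}(i), the function \(G=M_{r/\beta,\,(r-1)/\beta}\) is concave, and \(G(0)=\alpha_r\). Since \(d\ge r-1\), we obtain
\[
M_{r,d}(x)^\beta\ge M_{r,r-1}(x)^\beta=G(x^\beta)\ge\alpha_r+(1-\alpha_r)x^\beta .
\]
Thus condition (A) holds provided that \(\alpha_r\ge\alpha\). With \(\xi=1/r\), we have
\[
\frac{d}{d\xi}\log\alpha_r=\sum_{k\ge1}\left(\delta-\frac k{k+1}\right)\xi^{k-1}.
\]
The coefficients decrease, so this series changes sign at most once on \((0,1)\), and only from positive to negative. Hence the minimum of \(\alpha_r\) over \(r\in[1+\delta,b]\) is attained at an endpoint. This minimum is \(\min(\alpha_{1+\delta},\alpha_b)=\alpha\), as required.

Suppose next that \(r<1+\delta\). Put \(a=\min(b,1+\delta)\) and \(G=M_{a/\delta,\,1/\delta}\). Since \(r\le a\) and \(c\le1\), we have
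\[
M_{r,c}(x)^\delta\le M_{a,1}(x)^\delta=G(x^\delta).
\]
Let \(x_0\) be given by Lemma~\ref{lem:shape}(ii) for \(G\). On \([x_0,1]\), the function \(G\) lies below its tangent at \(1\), so
\[
G(w)\le\frac{1+w}2\le1-\alpha+\alpha w .
\]
Also \(G(0)=a^{-\delta/(a-1)}\le1-\alpha\), by the definition of \(\varphi\). By convexity, the inequality \(G(w)\le1-\alpha+\alpha w\) extends to \([0,x_0]\). Thus condition (B) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Let \((c,d)\) satisfy \eqref{eq:type}, and put
\[
r=c+d,\qquad\delta_0=\max\left(c,\frac{r+c}3\right),\qquad\beta=r-\delta_0 .
\]
Then \(\delta_0\le\delta\), \(\beta>0\), \(d/\beta\ge1\), and \((r+d)/\beta\ge3\). By Lemma~\ref{lem:shape}(iii), the function \(M_{r/\beta,\,d/\beta}\) lies above its tangent at \(1\). That is, \(M_{r,d}(x)^\beta\ge\frac12(1+x^\beta)\). By condition (A), the type is \((\delta_0,\frac12)\)-balanced, and hence \((\delta,\frac12)\)-balanced. The inequality follows from Lemma~\ref{lem:reduction}.

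Now let \(0<\delta<\frac{b+1}3\). For large \(n\), put \(k=\lfloor n/b\rfloor\) and \(p=(k-\delta/b)/n\). Let each \(X_i\) equal \(b\) with probability \(p\) and \(0\) otherwise. Then \(\E X_i\le1\) and \(\E S+\delta=kb\). The Edgeworth expansion of the binomial law gives
\[
\Pp(S\ge\E S+\delta)=\Pp(\Bin(n,p)\ge k)=\frac12+\frac{(1+p)/3-\delta/b}{\sqrt{2\pi np(1-p)}}+o(n^{-1/2}).
\]
Since \(p\to1/b\), this exceeds \(\frac12\) for large \(n\).
\end{proof}

\section{The binomial bound}\label{sec:3}

We now prove Theorem~\ref{thm:binomial}. As in Hoeffding's treatment of Bernoulli variables \cite{H56}, we pass to an extremal system and use its first-order conditions. We then estimate its tail by integrating along the exponential tilt. Fix \(t>0\). Given \(m\in(0,t)\), we write \(\delta=t-m\).

\begin{definition}[Functionals \(L\) and \(R\)]
A \emph{weight} is a continuous function \(W\colon(0,\infty)\to(0,\infty)\) such that
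\[
\Lambda_W(z)=\int_1^z\frac{y-1}{y}\,W(y)\,dy
\]
tends to infinity both as \(z\to0\) and as \(z\to\infty\). For a weight \(W\), let
\[
L(W)=\int_0^1z^{\delta-1}W(z)e^{-\Lambda_W(z)}\,dz,\qquad
R(W)=\int_1^\infty z^{\delta-1}W(z)e^{-\Lambda_W(z)}\,dz .
\]
\end{definition}

For \(\ell>0\), let \(z_-<1<z_+\) be the two solutions of \(\Lambda_W(z)=\ell\). A change of variables gives
\begin{equation}\label{eq:levels}
L(W)=\int_0^\infty\frac{z_-^\delta}{1-z_-}\,e^{-\ell}\,d\ell,\qquad
R(W)=\int_0^\infty\frac{z_+^\delta}{z_+-1}\,e^{-\ell}\,d\ell .
\end{equation}
Increasing \(W\) on one side of \(1\) moves the corresponding solution toward \(1\). The function \(z^\delta/(1-z)\) increases on \((0,1)\), and \(z^\delta/(z-1)\) decreases on \((1,\infty)\) when \(\delta\le1\). Therefore
\begin{equation}\label{eq:monotone}
\begin{aligned}
W\le\widetilde W\text{ on }(0,1)\quad&\Longrightarrow\quad L(W)\le L(\widetilde W),\\
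W\ge\widetilde W\text{ on }(1,\infty)\text{ and }\delta\le1\quad&\Longrightarrow\quad R(W)\ge R(\widetilde W).
\end{aligned}
\end{equation}

For real \(\nu>m\), put \(p=m/\nu\) and \(q=1-p\). We associate with the binomial law the weight
\[
W_\nu(z)=\frac{mq}{q+pz},\qquad\text{for which}\qquad\Lambda_{W_\nu}(z)=\nu\log(q+pz)-m\log z .
\]
This weight increases pointwise with \(\nu\). The integrand of \(L(W_\nu)\) and \(R(W_\nu)\) is \(mq\,z^{t-1}(q+pz)^{-\nu-1}\). For \(\nu\ge t\), the substitution \(y=pz/(q+pz)\) therefore gives
\begin{equation}\label{eq:beta}
L(W_\nu)=\frac{Q_\nu(m)}{Q_\nu'(m)},\qquad R(W_\nu)=\frac{1-Q_\nu(m)}{Q_\nu'(m)} .
\end{equation}

For integer parameters, the next lemma goes back to Hoeffding \cite{H56} and to Anderson and Samuels \cite{AS}. We need it for real parameters.

\begin{lemma}\label{lem:increasing}
If \(0<m\le t-1\), then \(Q_\nu(m)\) is strictly increasing in \(\nu\in[t,\infty)\).
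\end{lemma}

\begin{proof}
First let \(m=t-1\), so that \(\delta=1\). Use the variable \(\xi=\sqrt{mq}\,(1-z)/z\), which ranges over \((-\sqrt{mq},\infty)\). Then
\[
\frac{d\Lambda_{W_\nu}}{d\xi}=\frac{\xi}{1+\kappa\xi+\xi^2/m},\qquad\text{where}\quad\kappa=\frac{q^{1/2}+q^{-1/2}}{\sqrt m}.
\]
Let \(\xi_-<0<\xi_+\) be the solutions of \(\Lambda_{W_\nu}=\ell\). By \eqref{eq:levels} and \eqref{eq:beta},
\[
\frac{Q_\nu(m)}{1-Q_\nu(m)}=\frac{\int_0^\infty\xi_+^{-1}e^{-\ell}\,d\ell}{\int_0^\infty|\xi_-|^{-1}e^{-\ell}\,d\ell}.
\]
As \(\nu\) increases, \(q\) increases and \(\kappa\) strictly decreases. Thus \(\Lambda_{W_\nu}\) strictly increases at each fixed \(\xi>0\) and strictly decreases at each fixed \(\xi<0\). So \(\xi_+\) decreases, \(|\xi_-|\) increases, and the ratio strictly increases.

Now let \(t\le\nu_1<\nu_2\). By \eqref{eq:monotone} and \eqref{eq:beta}, we have \(Q_{\nu_1}'/Q_{\nu_1}\ge Q_{\nu_2}'/Q_{\nu_2}\) on \((0,t)\). Hence \(Q_{\nu_1}/Q_{\nu_2}\) is nondecreasing in \(m\). It is less than one at \(m=t-1\), and therefore on all of \((0,t-1]\).
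\end{proof}

A variable with at most two values in \([0,1]\) can be written as \(X_i=a_i+r_iB_i\), where \(0\le a_i<a_i+r_i\le1\) and \(B_i\) is a Bernoulli variable with parameter \(\theta_i\in[0,1]\). We fix the \(a_i\) and \(r_i\), and regard \(P=\Pp(S\ge t)\) and \(m=\E S\) as functions of \(\theta\in[0,1]^n\).

\begin{lemma}\label{lem:stationary}
Suppose that \(P>0\) and \(m<t\) at a point \(\theta\), and let \(I=\{i:0<\theta_i<1\}\). Suppose also that there is a number \(\lambda\) with \(\partial_iP(\theta)=\lambda r_i\) for all \(i\in I\). Then there is \(\nu\in(m,n]\) such that
\[
P\le\lambda L(W_\nu)\qquad\text{and, if }\delta\le1,\qquad1-P\ge\lambda R(W_\nu).
\]
\end{lemma}

\begin{proof}
Since \(P>0\) and \(m<t\), the sum \(S\) is not constant. So \(I\) is nonempty, \(m>0\), and \(\lambda\ge0\). For \(i\in I\), put \(\sigma_i^2=r_i^2\theta_i(1-\theta_i)\) and \(N_i(z)=1-\theta_i+\theta_iz^{r_i}\), and let
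\[
W(z)=\sum_{i\in I}\frac{\sigma_i^2}{N_i(z)} .
\]
The variance \(V=W(1)\) of \(S\) satisfies
\[
0<V\le\sum_{i=1}^n\E X_i\,(1-\E X_i)\le m-\frac{m^2}n .
\]
Define \(\nu\in(m,n]\) by \(V=m-m^2/\nu\). Then \(W(1)=W_\nu(1)\) and \(W(0)=\sum_{i\in I}r_i^2\theta_i\le m=W_\nu(0)\).

Each \(N_i\) is concave because \(r_i\le1\). The map \((y_i)\mapsto(\sum_i\sigma_i^2/y_i)^{-1}\) is concave and coordinatewise increasing on the positive orthant, so \(1/W\) is concave. Since \(1/W_\nu\) is affine, the difference \(1/W-1/W_\nu\) is concave, nonnegative at \(0\), and zero at \(1\). Hence
\begin{equation}\label{eq:crossing}
W\le W_\nu\ \text{ on }(0,1),\qquad W\ge W_\nu\ \text{ on }(1,\infty).
\end{equation}
As \(W\ge V\) on \((0,1)\), it also follows that \(W\) is a weight.

Let \(\Lambda(z)=\log\E z^{S-m}\). Tilt the law by multiplying the probability of each outcome by \(z^{S-m}e^{-\Lambda(z)}\). The \(B_i\) remain independent, and for \(i\in I\) their parameters become \(\theta_i(z)=\theta_iz^{r_i}/N_i(z)\). Since \(z^{r_i}-1\le r_i(z-1)\), we have
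\[
z\Lambda'(z)=\sum_{i\in I}r_i\bigl(\theta_i(z)-\theta_i\bigr)=\sum_{i\in I}\frac{\sigma_i^2}{N_i(z)}\cdot\frac{z^{r_i}-1}{r_i}\le(z-1)W(z).
\]
Thus \(\Lambda\ge\Lambda_W\) on \((0,1)\) and \(\Lambda\le\Lambda_W\) on \((1,\infty)\).

Let \(F(z)=P(\theta(z))\) be the tilted probability of \(\{S\ge t\}\). The smallest value of \(S\) is less than \(t\) and the largest is at least \(t\). So \(F(z)\) tends to \(0\) as \(z\to0\) and to \(1\) as \(z\to\infty\). By the chain rule,
\[
F'(z)=\sum_{i\in I}\frac{r_i(1-\theta_i)}{zN_i(z)}\cdot\theta_i(z)\,\partial_iP(\theta(z)).
\]
The factor \(\theta_i(z)\,\partial_iP(\theta(z))\) is the tilted probability of the event \(\{B_i=1,\ t\le S<t+r_i\}\), whose original probability is \(\lambda r_i\theta_i\). On this event \(S-m\ge\delta\). For \(z<1\), we therefore obtain
\[
F'(z)\le\lambda z^{\delta-1}W(z)e^{-\Lambda(z)}\le\lambda z^{\delta-1}W(z)e^{-\Lambda_W(z)},
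\]
and both inequalities are reversed for \(z>1\). Integration gives \(P\le\lambda L(W)\) and \(1-P\ge\lambda R(W)\). The lemma now follows from \eqref{eq:monotone} and \eqref{eq:crossing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
For \(m\in[0,t]\), let \(\Psi(m)=\max_{\nu\in[t,n]}Q_\nu(m)\). This function is continuous, and \(\Psi(t)=1\). By Lemma~\ref{lem:increasing}, we have \(\Psi(m)=Q_n(m)\) for \(m\le t-1\). It remains to show that \(P\le\Psi(m)\) on the compact set of \(\theta\in[0,1]^n\) with \(m\le t\).

Suppose instead that \(P-\Psi(m)\) has a positive maximum there, at a point \(\theta\). Then \(P>0\) and \(0<m<t\). Transferring expectation between two coordinates in \(I\) leaves \(m\) unchanged, so the numbers \(\partial_iP(\theta)/r_i\), for \(i\in I\), have a common value \(\lambda\). Increasing one of these coordinates shows that \(\lambda\) is at most the right derivative of \(\Psi\) at \(m\).

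Both \(Q_\nu(m)\) and \(Q_\nu'(m)\) are jointly continuous in \((\nu,m)\in[t,n]\times(0,t)\). By Danskin's formula for the derivative of a maximum, the right derivative of \(\Psi\) is the largest value of \(Q'_\nu(m)\) over the maximizers \(\nu\). Hence there is \(\nu_*\in[t,n]\) with
\[
Q_{\nu_*}(m)=\Psi(m),\qquad\lambda\le Q_{\nu_*}'(m).
\]

Let \(\nu\) be given by Lemma~\ref{lem:stationary}. If \(\nu\le\nu_*\), then \eqref{eq:monotone} and \eqref{eq:beta} give
\[
P\le\lambda L(W_\nu)\le Q_{\nu_*}'(m)\,L(W_{\nu_*})=\Psi(m),
\]
a contradiction. If \(\nu>\nu_*\), then \(\nu\in[t,n]\) and \(\nu_*<n\). Lemma~\ref{lem:increasing} then forces \(\delta<1\), so both inequalities of Lemma~\ref{lem:stationary} apply. The first shows that \(\lambda>0\), and together they give
\[
\frac P{1-P}\le\frac{L(W_\nu)}{R(W_\nu)}=\frac{Q_\nu(m)}{1-Q_\nu(m)} .
\]
Thus \(P\le Q_\nu(m)\le\Psi(m)\), which is again a contradiction.
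\end{proof}

The constant \(1\) in the hypothesis \(t\ge m+1\) of \eqref{eq:binomial} cannot be lowered for any integer \(t\ge1\). Indeed, if \(Y\) is a Poisson variable with mean \(m\), then
\[
\Pp\bigl(\Bin(k,m/k)\ge t\bigr)=\Pp(Y\ge t)+\frac{m^2}{2k}\bigl(\Pp(Y=t-1)-\Pp(Y=t-2)\bigr)+O(k^{-2}).
\]
The middle term is positive when \(t-1<m<t\). So, for \(k\) large and \(n\) much larger, \(k\) Bernoulli variables with expectation \(m/k\), together with \(n-k\) zeros, violate the inequality. For integer \(t\) in this window, Theorem~\ref{thm:binomial} is optimal whenever the maximum is attained at an integer \(\nu\). We do not know whether the maximum can always be restricted to integers.

Finally, Theorems~\ref{thm:main} and~\ref{thm:median} suggest the lower bound \(\min\bigl(\frac12,(1-\frac1b)^{b-\delta}\bigr)\) in the intermediate range \(1<\delta<\frac{b+1}3\). This bound is false. Take \(b=10k\), \(\delta=3k\), and \(n=17k\) variables with values in \(\{0,b\}\) and expectation one. As \(k\to\infty\),
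\[
\Pp(S<\E S+\delta)\to2.7\,e^{-1.7}<0.494,\qquad\left(1-\frac1b\right)^{b-\delta}\to e^{-0.7}>0.496 .
\]
We have not determined the optimal constant in this intermediate range, nor for the pairs \((b,\delta)\) with \(\delta\le1\) that are not covered by the examples following Theorem~\ref{thm:main}.

\end{document}
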